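\documentclass[12pt]{iopart}
\usepackage{iopams}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Entanglement between matter and analogue geometry]{Entanglement between matter and analogue geometry: exact results in the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a Bose--Einstein condensate simulating an expanding universe, the quasi-particles become entangled with the condensate, the analogue of quantum geometry. This effect has been proposed as a guide to the information loss problem, and has been estimated to vanish with the inverse of the atom number. Here we determine it for the full interacting Hamiltonian, regularised on a lattice, in the thermodynamic limit. For any time-dependent coupling, the state of the condensate mode becomes Gaussian, so that the entanglement spectrum is exactly thermal. The entanglement survives the limit. It is non-zero at early times for every constant non-zero coupling, and at weak coupling it is given, with a controlled error, by an explicit integral of Bogoliubov mode functions. For an initial quasi-particle vacuum this integral is positive for every expansion history, and it grows quadratically in time at a rate increased by particle creation. The entropy of the condensate, however, grows at most logarithmically in time, uniformly in the volume. The condensate therefore cannot compensate for the extensive entropy produced when the partner quanta are lost.
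\end{abstract}

\maketitle

\section{Introduction}

The information loss problem~\cite{Hawking} is formulated for quantum fields on a classical spacetime, and one may ask how much of it remains once the geometry is allowed to become entangled with matter. Analogue gravity~\cite{Unruh,Review} offers a setting in which this can be computed. In a Bose--Einstein condensate, the metric and the field propagating on it arise from the same atoms, whose Hamiltonian is known.

Liberati, Tricella and Trombettoni~\cite{LTT} took this route for cosmological particle creation. Keeping the operator nature of the condensate mode, they argued that a product of a coherent condensate and the quasi-particle vacuum does not remain a product, so that the trace over the condensate leaves a mixed state. Their argument was qualitative, and it left out the interactions between quasi-particles, which they noted may give larger corrections. They estimated the effect to be of order $1/N$, with $N$ the number of atoms, and hence negligible in the cosmological case.

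Later studies of backreaction~\cite{LTT2,Baak} have determined corrections to a classical condensate wavefunction, and Kuroki~\cite{Kuroki} has computed how such corrections change the entropy of the analogue Hawking radiation. Rigorous derivations of the Bogoliubov dynamics hold at fixed volume~\cite{BBM}, or for volumes bounded by a power of the density~\cite{PPS}, while in~\cite{Ferretti} the volume is sent to infinity first, at the level of the mean field. Related ideas are the decoherence of a homogeneous geometry by inhomogeneous modes~\cite{Kiefer} and the perturbative entanglement of single momentum modes in a relativistic vacuum~\cite{BMV}. To our knowledge, the entanglement considered in~\cite{LTT} has not been determined.

In what follows we obtain it from the exact dynamics, for $N\to\infty$ at fixed density $\rho$. We shall prove three results.
\begin{enumerate}
\item At any coupling and any time the entanglement spectrum becomes thermal, and the purity of the excitations tends to $1/(1+2\bar n)$, with $\bar n$ finite. Every constant non-zero coupling gives $\bar n>0$ at early times.
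\item At weak coupling $\bar n=W(t)/\rho+O(\rho^{-3/2})$, with $W$ explicit. For the initial state of~\cite{LTT}, $W(t)>0$ for every $t>0$ and every expansion history. Each pair of modes does contribute a term of order $1/N$, but the number of pairs is proportional to $N$.
\item The entropy of the condensate is at most $C\ln(2+t)$, for all volumes and couplings, whereas the entropy due to lost partner quanta is extensive.
\end{enumerate}

Section~\ref{s:model} introduces the model. Sections~\ref{s:loc} and~\ref{s:exp} develop the two tools we need, locality estimates and an expansion in quasi-particle number. The three results are derived in Sections~\ref{s:clt}, \ref{s:weak} and~\ref{s:info} respectively, and their meaning and limits are discussed in Section~\ref{s:conc}.

\section{Analogue cosmology on a lattice}\label{s:model}

We regularise the contact interaction on a periodic cubic lattice with $V=L^d$ sites, setting $\hbar$, the lattice spacing and twice the atomic mass to one:
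\begin{equation}
H(t)=\sum_x\Big[-\phi_x^\dagger(\nabla^2\phi)_x+\frac{\lambda(t)}{2}\phi_x^\dagger\phi_x^\dagger\phi_x\phi_x\Big]. \label{H}
\end{equation}
The coupling $\lambda$ is real and piecewise continuous. When it is positive and $d=3$, long phonons see a cosmological metric with scale factor proportional to $\lambda^{-1/4}$~\cite{LTT,BLV}. We denote by $U(t,s)$ the exact propagator and by $\phi_x(t)$ the Heisenberg field. We write $n_x=\phi_x^\dagger\phi_x$, $\phi^-=\phi$ and $\phi^+=\phi^\dagger$, and $\phi^\#$ stands for either. The modes $a_k=V^{-1/2}\sum_xe^{-ikx}\phi_x$ have kinetic energy $\epsilon_k=2\sum_i(1-\cos k_i)$. The symbol $\int_k$ means $\int\rmd^dk/(2\pi)^d$ over the Brillouin zone.

The initial state $\Omega$ is the vacuum of the operators
\begin{equation}
c_0=a_0-\sqrt N,\qquad c_k=\bar u_ka_k-\bar v_ka_{-k}^\dagger\quad(k\neq0),\qquad N=\rho V,
\end{equation}
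and $\av{\cdot}$ is the expectation value in $\Omega$. The functions $u,v$ are independent of $L$, even, and smooth for $k\neq0$, with $|u_k|^2-|v_k|^2=1$ and
\begin{equation}
\gamma_k\equiv|u_k|^2+|v_k|^2\le C|k|^{-\nu},\qquad 0\le\nu<d/2. \label{IR}
\end{equation}
We put $u_0=1$ and $v_0=0$. Thus $\Omega$ is a translation invariant product of a coherent condensate and a state of the excitations. The ideal gas, $v=0$, is allowed in any dimension. For $d\ge3$ so is the quasi-particle vacuum used in~\cite{LTT}, which has $\nu=1$:
\begin{equation}
u_k\pm v_k=(\epsilon_k/\omega_k)^{\pm1/2},\qquad\omega_k=\sqrt{\epsilon_k(\epsilon_k+2g_{\rm in})},\qquad g_{\rm in}>0. \label{vac}
\end{equation}

Let $g=\lambda\rho$ and $\kappa(t)=\int_0^tg\,\rmd s$. The Gross--Pitaevskii solution is $\sqrt\rho\,e^{-i\kappa}$. The Bogoliubov mode functions $u_k(t),v_k(t)$ start from $u_k,v_k$ and obey
\begin{equation}
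i\dot u_k=(\epsilon_k+g)u_k+gv_k,\qquad-i\dot v_k=(\epsilon_k+g)v_k+gu_k. \label{BdG}
\end{equation}
In particular $u_0(t)=1-i\kappa$ and $v_0(t)=i\kappa$.

Our object is the reduced state $\varrho_L(t)$ of the mode $a_0$ in $U(t,0)\Omega$, with its von Neumann entropy $S_L(t)$. Since the total state is pure, $\varrho_L$ has the same non-zero spectrum as the state obtained in~\cite{LTT} by tracing over the condensate. All vectors below lie in the domain of every power of the total atom number, so that algebraic manipulations of the fields are legitimate.

\section{Locality of the atomic dynamics}\label{s:loc}

In this Section we follow a known strategy for lattice bosons~\cite{KVS,DLL,EL}: one controls weighted particle numbers, and then truncates the occupations. We need versions involving several times and nested commutators, so we give the derivations. The constants are independent of $L$, of the sites involved and of $\lambda$.

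\subsection{Products of fields}

Let $\psi$ be a unit vector and $\mu_m=\max_x\langle\psi,(n_x+1)^m\psi\rangle^{1/m}$. For any times $t_0,\dots,t_m$, with $T=\sum_j|t_j-t_{j-1}|$, we claim that
\begin{equation}
\fl\qquad\big\|\phi^\#_{x_m}U(t_m,t_{m-1})\cdots\phi^\#_{x_1}U(t_1,t_0)\psi\big\|\le\big[C\big(m+(1+T)^d\mu_m\big)\big]^{m/2}, \label{word}
\end{equation}
where $C$ depends only on $d$.

To see this, set $R=1+T$, $w_j(y)=e^{-|y-x_j|/R}$ and $Z_j=4m+\sum_yw_j(y)(n_y+1)$. Let $f$ be the product of $Z_j^{1/2}$ over any subset of the indices. The hop of an atom from $y$ to a neighbour $z$ changes $Z_j$ by at most $2w_j(y)/R$. It therefore changes $\ln f$ by at most $(2/R)\sum_jw_j(y)/Z_j\le1/2$.

In the occupation basis only the hopping contributes to the anti-Hermitian matrix $fHf^{-1}-f^{-1}Hf$. Its absolute row sums are bounded by
\begin{equation}
\frac6R\sum_j\frac1{Z_j}\sum_y\sum_{z:|z-y|=1}w_j(y)\sqrt{n_y(n_z+1)}\le\frac{24dm}R,
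\end{equation}
where we used $w_j(y)\le e\,w_j(z)$. Schur's test and Gronwall's inequality give $\|fU(t,s)f^{-1}\|\le e^{12dm|t-s|/R}$. Moreover $\|f\phi^\#_{x_j}\psi'\|\le e^{1/8}\|fZ_j^{1/2}\psi'\|$ for any $\psi'$. We use these two bounds to remove the factors in~\eref{word} one by one from the left, and arrive at $C^m\|\prod_jZ_j^{1/2}\psi\|$. The H\"older and Minkowski inequalities for the commuting $n_y$, together with $\sum_yw_j(y)\le CR^d$, now give~\eref{word}.

We call a family of vectors \emph{regular} if, for each $p$, $\|(n_x+1)^p\psi\|$ is bounded uniformly in $x$ and $L$. Regularity is preserved by the fields, by bounded displacements of the fields and, thanks to~\eref{word}, by $U(t,s)$. The state $\Omega$ is regular, with
\begin{equation}
\mu_m\le C(\rho+m). \label{mu}
\end{equation}
Indeed $\av{(n_x+1)^m}\le\av{\phi_x^m\phi_x^{\dagger m}}$. The latter is a moment of the Husimi distribution of the site $x$, a Gaussian with mean $\sqrt\rho$ and, by~\eref{IR}, bounded covariance.

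\subsection{Commutators}

Fix the ball of radius $\ell\ge1$ around $x$, and let $K=\ell^{1/2}$ and $\tilde\phi_y=\phi_y\,1(n_y\le K)$. Define $\tilde H$ by replacing $\phi$ with $\tilde\phi$ in all hopping terms that touch the ball. On regular vectors, Markov's inequality shows that $(\phi_y-\tilde\phi_y)^\#$ and $H-\tilde H$ are $O(\ell^{-p})$ for every $p$. By Duhamel's formula, so are $U-\tilde U$ and its adjoint. The same then holds for
\begin{equation}
\fl\qquad U^\dagger\phi^\#_xU-\tilde U^\dagger\tilde\phi^\#_x\tilde U=(U-\tilde U)^\dagger\phi_x^\#U+\tilde U^\dagger(\phi_x-\tilde\phi_x)^\#U+\tilde U^\dagger\tilde\phi_x^\#(U-\tilde U).
\end{equation}

Next we use the Lieb--Robinson bound~\cite{NSY}. For nearest-neighbour couplings of norm $O(K)$ and arbitrary on-site terms, it states that bounded single-site operators at distance $\ell$ satisfy $\|[X(t),Y]\|\le C\|X\|\|Y\|e^{CKt-\ell}$. (Our on-site terms commute at different times and are removed by the interaction picture.) Let $\phi_{x,\ell}(t)$ be the evolution of $\tilde\phi_x$ under the terms of $\tilde H$ inside the ball. Duhamel's formula for the bonds leaving the ball gives
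\begin{equation}
\|\tilde U^\dagger\tilde\phi_x\tilde U-\phi_{x,\ell}(t)\|\le Ct\,\ell^{d+1}e^{Ct\sqrt\ell-\ell}.
\end{equation}
We use this for $\ell\ge(2Ct)^2$, and the trivial bound $2K^{1/2}$ otherwise. For regular $\psi$ and every $p$ we obtain
\begin{equation}
\|(\phi_x(t)-\phi_{x,\ell}(t))^\#\psi\|\le C_p\ell^{-p}. \label{local}
\end{equation}
The operator $\phi_{x,\ell}(t)$ is bounded, acts only inside the ball, and does not depend on $L$ for $L$ large.

Consider now the regular vector $\psi'=[\phi^\#_x(t),\phi^\#_y]\psi$, and take $\ell=|x-y|-1$. Subtracting $\phi^\#_{x,\ell}(t)$ from $\phi^\#_x(t)$ does not change the commutator. Taking the scalar product with $\psi'$ and using~\eref{local}, we find that $\|\psi'\|$ decays faster than any power of $|x-y|$. So does $\|P\psi'\|\le\|P^\dagger P\psi'\|^{1/2}\|\psi'\|^{1/2}$, for any product $P$ of a fixed number of fields at times $0$ and $t$.

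In a nested commutator with equal-time fields, the Jacobi identity allows us to place the farthest field innermost, and the other commutators can be expanded as products. Hence, for $\{s,s'\}=\{0,t\}$,
\begin{equation}
\fl\qquad\big\|P\,[\phi^\#_{y_1}(s),[\dots,[\phi^\#_{y_n}(s),\phi^\#_x(s')]\dots]]\,\psi\big\|\le C_p\big(1+\max_j|y_j-x|\big)^{-p}. \label{nested}
\end{equation}
Each step used finitely many moments from~\eref{word}. For $\psi=\Omega$ the constants therefore grow at most polynomially with $t$.

\section{Quasi-particle expansion}\label{s:exp}

Let $O_x$ be the translates of a fixed polynomial in the fields at time $t$, and let $\mathcal O=V^{-1/2}\sum_xO_x$. For offsets $r=(r_1,\dots,r_n)$ and signs $\sigma=(\sigma_1,\dots,\sigma_n)$, define
\begin{equation}
\fl\qquad D_x(r,\sigma)=[\phi^{\sigma_1}_{x+r_1},[\dots,[\phi^{\sigma_n}_{x+r_n},O_x]\dots]],\qquad E_n=\sum_{r,\sigma}\|D_x(r,\sigma)\Omega\|.
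\end{equation}
By~\eref{nested} and the Leibniz rule, the sum $E_n$ converges uniformly in $L$. Each $\av{D_x(r,\sigma)}$ also has a limit as $L\to\infty$. Indeed~\eref{local} approximates it, uniformly in $L$, by an expectation value on finitely many sites. On these sites the Gaussian state $\Omega$ converges, with bounded moments, because its covariances are convergent Riemann sums.

Up to a constant, $c_k=V^{-1/2}\sum_{y,\sigma}e^{-iky}\zeta_k^\sigma\phi_y^\sigma$, with $\zeta^-=\bar u$ and $\zeta^+=-\bar v$. Since $c_k\Omega=0$, we have
\begin{equation}
\fl\qquad c_{k_1}\cdots c_{k_n}\mathcal O\Omega=V^{-\frac{n+1}2}\sum_{r,\sigma}\prod_j\big(e^{-ik_jr_j}\zeta_{k_j}^{\sigma_j}\big)\sum_xe^{-iqx}D_x(r,\sigma)\Omega, \label{ccc}
\end{equation}
where $q=\sum_jk_j$. Let $\Pi_n$ project on the states with $n$ quanta of the $c_k$. The vacuum component of~\eref{ccc} gives
\begin{eqnarray}
\Pi_n\mathcal O\Omega=\frac{V^{-\frac{n-1}2}}{n!}\sum_{k_1+\dots+k_n=0}F_n(k)\,c^\dagger_{k_1}\cdots c^\dagger_{k_n}\Omega, \label{sector}\\
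F_n(k)=\sum_{r,\sigma}\av{D_x(r,\sigma)}\prod_je^{-ik_jr_j}\zeta_{k_j}^{\sigma_j}. \label{F}
\end{eqnarray}
The vector~\eref{sector} has squared norm $V^{1-n}\sum|F_n|^2/n!$. For $n=1$ it equals $F_1c_0^\dagger\Omega$, with $|F_1|\le E_1$.

For $n\ge2$ the infrared singularity is controlled by $|\zeta_k^\sigma|^2\le\gamma_k$ and the Cauchy--Schwarz inequality, which gives for every $q$
\begin{equation}
V^{1-n}\sum_{k_1+\dots+k_n=q}\ \prod_j\gamma_{k_j}\le\Big(\frac1V\sum_k\gamma_k^2\Big)^{n/2}\le C^n. \label{conv}
\end{equation}
If the sum is restricted to $|k_1|<\delta$, the bound gains a factor $C(\delta^{d-2\nu}+V^{-1})^{1/2}$. We now sum the squared norm of~\eref{ccc} over all momenta. We use Minkowski's inequality in $(r,\sigma)$, then~\eref{conv}, and finally Plancherel's identity $\sum_q\|\sum_xe^{-iqx}D_x\Omega\|^2=V^2\|D_x\Omega\|^2$. The result is
\begin{equation}
\sum_{j\ge n}\frac{j!}{(j-n)!}\|\Pi_j\mathcal O\Omega\|^2\le C^nE_n^2\qquad(n\ge2), \label{tail}
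\end{equation}
with $C$ depending only on~\eref{IR}. In particular
\begin{equation}
\|(\mathcal O-\av{\mathcal O})\Omega\|^2\le E_1^2+CE_2^2. \label{var}
\end{equation}
The bound~\eref{tail} is unchanged if a phase $e^{-ikx}$ is inserted in $\mathcal O$, since this only shifts $q$.

\section{Entanglement structure in the thermodynamic limit}\label{s:clt}

The operator $\delta a_0=a_0(t)-\av{a_0(t)}$ is a sum over sites divided by $\sqrt V$, so one expects a quantum central limit theorem~\cite{CH,GV}. The usual versions assume summable correlations, which the gapless state~\eref{vac} does not have. We adapt instead two ideas from classical probability: the truncation of the Hermite expansion of Breuer and Major~\cite{BM}, and a differential equation for the characteristic function~\cite{NO}.

\subsection{Gaussianity of the condensate}

Consider a quadrature $Q=e^{i\theta}\delta a_0+e^{-i\theta}\delta a_0^\dagger=V^{-1/2}\sum_yO_y$, and fix $\varepsilon>0$. We modify the expansion~\eref{sector} of $Q\Omega$ in four steps:
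\begin{enumerate}
\item we drop the terms with large $n$, using~\eref{tail};
\item we drop the large offsets in~\eref{F}, using~\eref{nested} and~\eref{conv};
\item we replace the remaining $\av{D_x(r,\sigma)}$ by their limits as $L\to\infty$;
\item for $n\ge2$, we multiply each $\zeta_{k_j}$ by a smooth cutoff vanishing near $k_j=0$, using the restricted form of~\eref{conv}.
\end{enumerate}
This produces a polynomial $B^\dagger$ in the $c_k^\dagger$ such that, for all large $L$,
\begin{equation}
\|Q\Omega-B^\dagger\Omega\|\le\varepsilon,\qquad B\Omega=0. \label{B}
\end{equation}
Its kernels are smooth and independent of $L$, so $\|B^\dagger\Omega\|^2$ is a convergent Riemann sum. As $\varepsilon$ is arbitrary, $\av{Q^2}$ has a limit $\Gamma$. Smoothness also implies that $B^\dagger=V^{-1/2}\sum_xB_x$, where $B_x$ is a polynomial in the time-zero fields whose coefficients decay faster than any power of the distances from $x$, uniformly in $L$.

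The commutator $M=[Q,B^\dagger]=V^{-1}\sum_{x,y}[O_y,B_x]$ is a spatial average, and we now show that it acts as a number. Expand $[\phi_z^\#,[O_y,B_x]]$ and $[O_z,[O_y,B_x]]$ by the Leibniz rule. In each term all sites are connected through coefficients of $B_x$, Kronecker deltas and commutators of the form~\eref{nested}. (When two such commutators occur, we take the geometric mean of the two bounds.) The sum over all sites but one is therefore bounded, and for regular $\psi$
\begin{equation}
\|[\phi_z^\#,M]\psi\|\le CV^{-1},\qquad\|[Q,M]\psi\|\le CV^{-1/2}. \label{M}
\end{equation}
The first bound, with $1-\Pi_0\le\sum_kc_k^\dagger c_k$ and Plancherel's identity, gives
\begin{equation}
\fl\qquad\|(M-\av M)\Omega\|^2\le\sum_k\|[c_k,M]\Omega\|^2\le\max_k\gamma_k\sum_{z,\sigma}\|[\phi_z^\sigma,M]\Omega\|^2\le CL^{\nu-d}.
\end{equation}
The vector $e^{isQ}\Omega$ is regular, because $e^{isQ}$ is a bounded displacement conjugated by $U$. The second bound in~\eref{M} then shows that $\|[M,e^{isQ}]\Omega\|\to0$. Hence $\|(M-\av M)e^{isQ}\Omega\|\to0$, uniformly for bounded $s$. By~\eref{B}, $\av M=\av{Q^2}+O(\varepsilon)$.

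The characteristic function $\chi_L(s)=\av{e^{isQ}}$ thus satisfies
\begin{eqnarray}
\chi_L'(s)&=&i\av{[e^{isQ},B^\dagger]}+O(\varepsilon)=-\int_0^s\av{e^{i(s-s')Q}Me^{is'Q}}\,\rmd s'+O(\varepsilon)\nonumber\\
&=&-s\Gamma\chi_L(s)+O(\varepsilon)+o(1),
\end{eqnarray}
where the constant in $O(\varepsilon)$ does not depend on $B$. Letting $L\to\infty$ and then $\varepsilon\to0$, we find $\chi_L(s)\to e^{-\Gamma s^2/2}$ for every quadrature.

\subsection{Entanglement spectrum}

Pointwise convergence of characteristic functions to that of a state implies convergence in trace norm~\cite{CH,LSW}. The entropy is continuous in this norm on single-mode states of bounded mean occupation~\cite{Winter}. Finally, a single-mode Gaussian state is unitarily equivalent to a thermal state, whose occupation $\bar n$ is fixed by the determinant of the covariance matrix. In our case
\begin{equation}
\fl\qquad\bar n(\bar n+1)=\lim_{L\to\infty}\Delta_L,\qquad\Delta_L=\av{\delta a_0^\dagger\delta a_0}\av{\delta a_0\delta a_0^\dagger}-|\av{\delta a_0\delta a_0}|^2.
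\end{equation}
We have reached our first result. \emph{For every $\lambda(t)$, every $t$ and every initial state of Section~\ref{s:model}, the state $\varrho_L(t)$, displaced to zero mean, converges in trace norm to a Gaussian state with eigenvalues $\bar n^j/(1+\bar n)^{j+1}$, $j\ge0$. Moreover}
\begin{equation}
\fl\qquad\Tr\varrho_L^2\to\frac1{1+2\bar n},\qquad S_L\to h(\bar n)\equiv(\bar n+1)\ln(\bar n+1)-\bar n\ln\bar n. \label{R1}
\end{equation}

To evaluate $\bar n$, we write $\delta a_0\Omega=\eta\,c_0^\dagger\Omega+\xi$ and $\delta a_0^\dagger\Omega=\eta'c_0^\dagger\Omega+\xi'$, where $\xi$ and $\xi'$ contain at least two quanta. Since $\Delta_L$ is the Gram determinant of these two vectors,
\begin{equation}
\Delta_L=\|\eta\,\xi'-\eta'\xi\|^2+\big(\|\xi\|^2\|\xi'\|^2-|\langle\xi,\xi'\rangle|^2\big). \label{gram}
\end{equation}
Both terms are non-negative, and both vanish in the linear Bogoliubov theory.

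\subsection{Onset of entanglement at arbitrary coupling}

Let $\lambda\neq0$ be constant, so that $\dot a_0=-i\lambda V^{-1/2}\sum_x\phi_x^\dagger\phi_x\phi_x$. Every time derivative of $a_0$ is an operator of the type $\mathcal O$. By~\eref{var}, the Taylor remainders of $\eta,\eta',\xi,\xi'$ are then uniform in $L$. To lowest order $\eta'=1+O(t)$, while $\eta$, $\xi$ and $\xi'$ are $O(t)$.

At $t=0$ the operator $O_x=\phi_x^\dagger\phi_x\phi_x$ has $F_2=2\sqrt\rho\,\bar v_k(2\bar u_k+\bar v_k)$. Equation~\eref{gram} gives
\begin{equation}
\bar n(\bar n+1)\ge2\lambda^2\rho\,t^2\int_k|v_k|^2|2u_k+v_k|^2-O(t^3).
\end{equation}
Since $|u_k|>|v_k|$, the integral is positive unless $v\equiv0$.

If $v\equiv0$, let $\Xi=V^{-1/2}\sum_x(\phi_x^\dagger-\sqrt\rho)^2\Omega$, with $\|\Xi\|^2=2$. After normal ordering, the only term of $\ddot a_0$ with two creation operators is $-\lambda^2V^{-1/2}\sum_x\phi_x^{\dagger2}\phi_x^3$. To leading order one has $\xi=-\frac12\lambda^2\rho^{3/2}t^2\,\Xi$, $\xi'=i\lambda\sqrt\rho\,t\,\Xi$ and $\eta=-i\lambda\rho t$, whence
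\begin{equation}
\bar n=\frac92\lambda^4\rho^3t^4+O(t^5). \label{t4}
\end{equation}
\emph{In both cases $\bar n(t)>0$ for all sufficiently small $t>0$, whatever the strength and the sign of $\lambda$.}

\section{Cosmological particle creation at weak coupling}\label{s:weak}

We now fix $t$, the history $g$ and the initial $u,v$, and we take $\rho$ large with $\lambda=g/\rho$. The number of atoms in a healing volume is then large, which is the regime of analogue gravity. In this Section the constants are independent of both $L$ and $\rho$.

\subsection{Estimates uniform in the volume}

Take $O_x=\phi_x^\#(t)$, and apply $n\le3$ commutators with time-zero fields to the Heisenberg equation
\begin{equation}
\phi_x(t)=\phi_x-i\int_0^t\big[-(\nabla^2\phi)_x+\lambda\,\phi_x^\dagger\phi_x\phi_x\big](s)\,\rmd s \label{Heis}
\end{equation}
and to its adjoint. We iterate the resulting equations, substituting only for the factors that carry a commutator. This expresses $D_x(r,\sigma)$ as a series of time integrals of products of exact Heisenberg fields. The series converges to $D_x(r,\sigma)$ in each sector of fixed atom number, where the fields are bounded.

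Sum the absolute values of its coefficients, also over $r$ and $\sigma$, marking a product of $m$ fields by $z^m$. The resulting power series are bounded, coefficient by coefficient, by the solutions of
\begin{eqnarray}
\dot G_1=(4d+3|\lambda|z^2)G_1,\nonumber\\
\dot G_2=(4d+3|\lambda|z^2)G_2+6|\lambda|zG_1^2,\\
\dot G_3=(4d+3|\lambda|z^2)G_3+18|\lambda|zG_1G_2+6|\lambda|G_1^3,\nonumber
\end{eqnarray}
with initial values $1,0,0$. Setting $\Lambda=\int_0^t|\lambda|\,\rmd s\le C/\rho$, we find in the same sense
\begin{equation}
\fl\qquad G_1=e^{4dt+3\Lambda z^2},\qquad G_2\le6\Lambda z\,G_1^2,\qquad G_3\le(6\Lambda+54\Lambda^2z^2)\,G_1^3. \label{major}
\end{equation}

Each term of the series corresponds to a planar tree, with its root at time $t$ and $n$ leaves at time $0$. Its fields appear in the order in which a walk around the tree meets them. The total time $T$ in~\eref{word} is therefore at most $(2n+1)t$, \emph{however many fields there are}. By~\eref{word} and~\eref{mu}, we bound $E_n$ by replacing $z^m$ with $[C(\rho+m)]^{m/2}$ in~\eref{major}. Apart from a factor $\rho^{(1-n)/2}$, the sums are dominated by $\sum_jC^{j+1}(1+j/\rho)^{j+1}/j!$. This is bounded for large $\rho$, because $j^j\le e^jj!$. Thus
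\begin{equation}
E_n\le C\rho^{(1-n)/2},\qquad n=1,2,3. \label{En}
\end{equation}

We next compare with the mean field. Let $\Psi=\av{\phi_x(t)}$. We have
\begin{equation}
\|(\phi_x(t)-\Psi)^\#\Omega\|^2\le\sum_k\|[c_k,\phi_x^\#(t)]\Omega\|^2\le\frac{E_1^2}V\sum_k\gamma_k\le C.
\end{equation}
Replacing the fields by their means one at a time from the right, \eref{Heis} gives $i\dot\Psi=\lambda|\Psi|^2\Psi+O(1)$. As $|\lambda||\Psi|^2\le C$, Gronwall's inequality yields $|\Psi-\sqrt\rho\,e^{-i\kappa}|\le C$.

In the same way we replace all fields in a product of degree $m$ by the Gross--Pitaevskii solution. By~\eref{word}, applied to the adjoint of the factors not yet replaced, the expectation value changes by at most $Cm[C(\rho+m)]^{(m-1)/2}$. Summing the series again,
\begin{equation}
\sum_{r,\sigma}\big|\av{D_x(r,\sigma)}-D^{\rm cl}_x(r,\sigma)\big|\le C\rho^{-n/2}. \label{cl}
\end{equation}
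Here $D^{\rm cl}$ is the sum of the classical series. It solves the $n$-th variation of the Gross--Pitaevskii equation, with the same initial data as $D$.

\subsection{The entangling amplitude}

With $\phi=e^{-i\kappa}(\sqrt\rho+b)$, the Gross--Pitaevskii equation reads
\begin{equation}
i\dot b=-\nabla^2b+g(b+\bar b)+g\rho^{-1/2}(2\bar bb+b^2)+g\rho^{-1}\bar bb^2.
\end{equation}
By~\eref{BdG}, the first variations of $b_x$ and $\bar b_x$ associated with $[c_k,\cdot\,]$ are $V^{-1/2}e^{-ikx}\bar v_k(t)$ and $V^{-1/2}e^{-ikx}\bar u_k(t)$. Write the second variations associated with $c_k$ and $c_{-k}$ as $\bar Y_k/(V\sqrt\rho)$ and $\bar X_k/(V\sqrt\rho)$ respectively. They vanish at $t=0$ and obey
\begin{eqnarray}
i\dot X_k=g(X_k+Y_k)+2g(2u_kv_k+u_k^2),\nonumber\\
-i\dot Y_k=g(X_k+Y_k)+2g(2u_kv_k+v_k^2).
\end{eqnarray}
The homogeneous part is solved by $(u_0(t),v_0(t))$, so it drops out of the derivative of $u_0Y_k-v_0X_k$. Integrating, we find $u_0Y_k-v_0X_k=2iA_k$, where
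\begin{equation}
A_k(t)=\int_0^tg\,\big[2u_kv_k+v_k^2+i\kappa\,(u_k^2-v_k^2)\big]\,\rmd s \label{A}
\end{equation}
and all functions in the integrand are evaluated at time $s$.

We can now evaluate~\eref{gram}. By~\eref{F} and~\eref{cl}, $\eta=e^{-i\kappa}\bar v_0$ and $\eta'=e^{i\kappa}\bar u_0$, up to $O(\rho^{-1/2})$. The kernels $F_2$ of $\xi$ and $\xi'$ are $e^{-i\kappa}\bar Y_k/\sqrt\rho$ and $e^{i\kappa}\bar X_k/\sqrt\rho$, up to $O(\gamma_k/\rho)$. By~\eref{tail} and~\eref{En}, $\xi$ and $\xi'$ have norm $O(\rho^{-1/2})$, and their components with three or more quanta have norm $O(\rho^{-1})$. Hence, uniformly in $L$,
\begin{equation}
\Delta_L=\frac2N\sum_k|A_k(t)|^2+O(\rho^{-3/2}). \label{finite}
\end{equation}
Since $|A_k|\le C\gamma_k$, the Riemann sum converges. \emph{For the exact dynamics, with the thermodynamic limit taken first, we have therefore}
\begin{equation}
\bar n(t)=\frac{W(t)}\rho+O(\rho^{-3/2}),\qquad W(t)=2\int_k|A_k(t)|^2. \label{R2}
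\end{equation}
As a check, for the ideal gas and constant $g$ one has $A_k\simeq\frac32ig^2t^2$ at early times, which reproduces~\eref{t4}.

\subsection{Evolution of the quasi-particle vacuum}

Let the initial state be~\eref{vac}, with $d\ge3$, and let $g(t)>0$. The combinations $f_\pm=u_k\pm v_k$ satisfy $i\dot f_+=\epsilon_kf_-$ and $i\dot f_-=(\epsilon_k+2g)f_+$, and
\begin{equation}
A_k=\int_0^tg\,\Big[\frac{3f_+^2-f_-^2-2f_+f_-}4+i\kappa f_+f_-\Big]\rmd s. \label{Af}
\end{equation}
The rescaled functions $|k|^{\mp1/2}f_\pm$ have bounded initial data and solve equations with bounded coefficients. They stay bounded on finite time intervals, and $|k|^{1/2}f_-$ changes only by $O(|k|)$. It follows that
\begin{equation}
\lim_{k\to0}|k|A_k(t)=-\frac14\sqrt{2g_{\rm in}}\,\kappa(t)\neq0.
\end{equation}
\emph{Thus $W(t)>0$ for every $t>0$ and every history.} No choice of the scale factor preserves the factorisation of the state at weak coupling.

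Suppose now that $g$ takes a constant value $g_{\rm f}>0$ after some time. From then on, with $\omega'_k=\sqrt{\epsilon_k(\epsilon_k+2g_{\rm f})}$,
\begin{equation}
f_\pm=(\epsilon_k/\omega_k')^{\pm1/2}\big(\alpha_ke^{-i\omega_k't}\pm\beta_ke^{i\omega_k't}\big).
\end{equation}
The number of created phonons is $\mathcal N_k=|\beta_k|^2=|\alpha_k|^2-1$, and it is bounded in $k$ by the previous argument. We insert $f_\pm$ in~\eref{Af} and integrate the last term by parts. This gives $|A_k|\le C(1+t)/|k|$, with $C$ independent of $t$, and at fixed $k\neq0$
\begin{equation}
\fl\qquad A_k=\frac{g_{\rm f}t}{\omega_k'}\Big[(2\epsilon_k+g_{\rm f})\alpha_k\beta_k-\frac{g_{\rm f}}2\big(\alpha_k^2e^{-2i\omega_k't}+\beta_k^2e^{2i\omega_k't}\big)\Big]+O(1).
\end{equation}
The remainder does not contribute to the limit of $W/t^2$, by dominated convergence. The oscillating cross terms drop out by the Riemann--Lebesgue lemma, since $\nabla\omega'_k\neq0$ almost everywhere. We conclude that
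\begin{equation}
\fl\qquad\lim_{t\to\infty}\frac{W(t)}{t^2}=\int_k\frac{g_{\rm f}^2}{\omega_k'^2}\Big\{\frac{g_{\rm f}^2}2+\big[2(2\epsilon_k+g_{\rm f})^2+g_{\rm f}^2\big]\,\mathcal N_k(\mathcal N_k+1)\Big\}. \label{rate}
\end{equation}
The first term is present even in a static geometry. The second is due to particle creation, which can only increase the rate.

\section{Information stored in the condensate}\label{s:info}

At given mean occupation the thermal state has the largest entropy, so $S_L\le h(\|\delta a_0\Omega\|^2)\le1+\ln(1+\|\delta a_0\Omega\|^2)$. By~\eref{var} and the remark after~\eref{nested}, $\|\delta a_0\Omega\|^2$ is bounded by a polynomial in $t$, independently of $L$ and $\lambda$. Combining this with the Araki--Lieb inequality and subadditivity, we find that \emph{for every subsystem $\mathcal R$ of the excitations}
\begin{equation}
|S(\mathcal R\cup\mathrm{condensate})-S(\mathcal R)|\le S_L(t)\le C\ln(2+t), \label{R3}
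\end{equation}
\emph{with $C$ independent of the volume and of the history of the coupling.}

Let us compare this with the entropy produced by losing partner quanta. We take the setting of~\eref{rate}, at a fixed time after the expansion. The final phonons are $c_k'=u_k'e^{i\kappa}a_k-v_k'e^{-i\kappa}a_{-k}^\dagger$, where $u',v'$ are given by~\eref{vac} with $g_{\rm f}$ in place of $g_{\rm in}$. Let $\mathcal K$ be a closed ball of momenta disjoint from $-\mathcal K$, and discard the phonons in $-\mathcal K$. Everything that remains, the condensate included, has entropy $S(-\mathcal K)$. Subadditivity gives an upper bound, and the Araki--Lieb inequality with strong subadditivity gives a lower one:
\begin{equation}
\sum_{k\in\mathcal K}\big[S(k)-S(k,-k)\big]\le S(-\mathcal K)\le\sum_{k\in\mathcal K}S(-k).
\end{equation}
Both inequalities remain true if each pair $(k,-k)$ is replaced, in the two sums, by the Gaussian state with the same covariance. Indeed the increase of entropy under this replacement is a relative entropy, which is non-negative and decreases under partial trace.

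By~\eref{tail} with a phase inserted, \eref{En} and~\eref{cl}, this covariance is that of a two-mode squeezed vacuum with occupation $\mathcal N_k$, up to $O(\rho^{-1/2})$. The error is uniform in $L$ and in $k\in\mathcal K$. Gaussian entropies are continuous in the covariance, so the two bounds have the same limit:
\begin{equation}
\lim_{\rho\to\infty}\limsup_{L\to\infty}\Big|\frac{S(-\mathcal K)}V-\int_{k\in\mathcal K}h(\mathcal N_k)\Big|=0. \label{ext}
\end{equation}
At weak coupling the loss is therefore extensive whenever phonons are created in $\mathcal K$. By~\eref{R3}, access to the condensate changes it only by an amount bounded independently of the volume.

\section{Discussion and conclusions}\label{s:conc}

We have shown that the non-factorisation argued for in~\cite{LTT} holds for the full Hamiltonian~\eref{H}, with all interactions between quasi-particles included, and that it persists for infinitely many atoms. Equation~\eref{finite} explains the difference from the earlier estimate. Each pair of modes contributes at order $1/N$, so an observer of a few phonons misses the effect, but the sum over all pairs is finite. The small parameter is the inverse number of atoms in a healing volume, and enlarging the system does not reduce it.

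The growth~\eref{rate} has a simple interpretation. A coherent condensate is a superposition of densities, and hence of acoustic metrics. Its phase spreads in time~\cite{LY} at a rate set by the total atom number, which includes the fluctuating depletion, and this accounts for the static term. The created phonons add to the depletion, and they also record the density through their frequencies.

For the information loss problem the lesson has two sides. The trace over the analogue geometry does leave the matter in a mixed state, even in a macroscopic system. Yet~\eref{R3} and~\eref{ext} show that this entanglement is far too small to purify the radiation once the partners are lost. If a similar mechanism is to work in gravity, the analogy suggests that it must involve many more geometrical degrees of freedom than the collective mode which defines the metric.

Our results are proved at fixed lattice spacing, for homogeneous and initially factorised states. They do not cover states of sharp atom number or flows with a horizon. The law~\eref{rate} concerns the coefficient of $1/\rho$: we do not control~\eref{R2} at times of order $\sqrt\rho$, where it would give $\bar n\sim1$, and we have not shown that the logarithm in~\eref{R3} is attained. The thermal spectrum~\eref{R1} and the bound~\eref{R3} hold with no restriction on the time or on the coupling.

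\end{document}
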